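\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Cylinders around the unit ball without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mati\'c, Radoi\v ci\'c, and Spomer showed that the ring of $n$ equal cylinders around a ball has room for one more
when $n\ge9$, that it has no such room when $3\le n\le7$, and that the ring of four cannot be expanded. Their
proofs of the first two statements use machine-checked data. We give short proofs, checkable by hand, of the first
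statement, of the third, and of the second for $3\le n\le6$. In particular, Kuperberg's six-cylinder conjecture
follows from one polynomial identity with four terms. We do not obtain the case $n=7$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation}
All cylinders are solid, circular, and infinite. Let $\cN(\omega)$ be the largest number of cylinders of radius
$\omega$ that have disjoint interiors and touch the unit ball from outside. For $n\ge3$, a ring of $n$ parallel
cylinders closes up around the ball when their radius is
\[
\omega_n=\frac{\sin(\pi/n)}{1-\sin(\pi/n)}.
\]
Thus $\cN(\omega_n)\ge n$. Following \cite{MRS}, we say that \emph{insertion} is possible if $\cN(\omega_n)>n$, and
that \emph{expansion} is possible if $\cN(\omega)\ge n$ for some $\omega>\omega_n$.

\subsection{Results}
The three theorems below are due to Mati\'c, Radoi\v ci\'c, and Spomer \cite[Theorems 1.5--1.7]{MRS}, with some
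cases known earlier. The contribution of this paper is their proofs.

\begin{theorem}[No insertion for $3\le n\le6$]\label{thm:no}
If $n\in\{3,4,5,6\}$, then $\cN(\omega_n)=n$.
\end{theorem}

\begin{theorem}[Insertion for $n\ge9$]\label{thm:yes}
If $n\ge9$, then $\cN(\omega_n)\ge n+1$.
\end{theorem}

\begin{theorem}[Ogievetsky--Shlosman conjecture]\label{thm:OS}
If $\omega>\omega_4=1+\sqrt2$, then $\cN(\omega)\le3$.
\end{theorem}

Theorems~\ref{thm:yes} and~\ref{thm:OS} have the full strength of their counterparts in \cite{MRS}. We also recover
the classification of the extremal configurations of four cylinders (Theorem~\ref{thm:four}).
\textbf{Theorem~\ref{thm:no} falls short of \cite[Theorem 1.5]{MRS} by one case.} That theorem includes $n=7$, and
for this case the computer certificate of \cite{MRS} is still the only proof we know.

\subsection{Background}
Since $\omega_6=1$, the case $n=6$ is Kuperberg's problem \cite{K}. Area estimates gave $\cN(1)\le8$ \cite{HS} and
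then $\cN(1)\le7$ \cite{BW}. Mati\'c and Radoi\v ci\'c \cite{MR} proved $\cN(1)=6$ by a computation with almost three
million cases. In \cite{MRS} the cases were replaced by a deposited sum-of-squares certificate. Glazyrin \cite{G}
then found a geometric argument with overlapping spherical quadrilaterals, whose hypotheses are verified by a
computer subdivision. To our knowledge, every earlier proof of $\cN(1)=6$ needs a computer.

The case $n=4$ of Theorem~\ref{thm:no} is due to Ogievetsky and Shlosman \cite{OS}, who also conjectured
Theorem~\ref{thm:OS}. The case $n=5$ follows from a bound of Heppes and Szab\'o, as recorded in \cite{G}. In \cite{MRS},
Theorem~\ref{thm:OS} is proved by hand, from a linear dependence and a classification of its equality cases.
Theorem~\ref{thm:yes} is proved there with the twisted rings of \cite{OS}, a table of machine-checked inequalities, and
nineteen deposited configurations.

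\subsection{Methods}
Our upper bounds use the two-point method of Delsarte, Goethals, and Seidel \cite{DGS}. It was developed for $\SO(3)$
in \cite{SOV} and applied to cylinders in \cite{MR}. The idea of proving the sign condition by an identity with
squares comes from \cite{MRS}, where it is attributed to Vallentin. Our addition is the inequality $Y\ge0$ of
Lemma~\ref{lem:four}. With it, each certificate needs at most four terms, and its positivity reduces to at most
three $2\times2$ determinants. For four cylinders the resulting bound is sharp, and Theorem~\ref{thm:OS} follows.

For insertion we use three mutually perpendicular bundles of parallel lines. The six-line member of this family is
Kuperberg's configuration $O_6$ (see \cite{OS}), and the twelve-line member is drawn in \cite[Figure~4]{MRS}.
The family handles every $n\ge10$ except $12$, where a small tilt is needed. For $n=9$ we round the ten-line
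configuration drawn in \cite[Figure~4]{MRS} to small integers.

\subsection{Organization}
Section~\ref{sec:space} passes to tangent lines and proves the basic inequalities. Section~\ref{sec:OS} treats four
cylinders. Sections~\ref{sec:bundles} and~\ref{sec:window} prove Theorem~\ref{thm:yes}.
Sections~\ref{sec:two} and~\ref{sec:no} prove Theorem~\ref{thm:no}. No result of \cite{MRS,MR,G} is used.

\section{The configuration space and four inequalities}\label{sec:space}

A cylinder of radius $\omega$ touches the unit ball when its axis is at distance $1+\omega$ from the origin. Two such
cylinders have disjoint interiors when their axes are at least $2\omega$ apart. Call a set of lines
\emph{$\tau$-separated} if they are tangent to the unit sphere and their mutual distances are at least $\tau$. After
scaling, $\cN(\omega)$ is the largest size of a $\tau$-separated set, where $\tau=2\omega/(1+\omega)$. This $\tau$
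increases with $\omega$, and $\omega_n$ corresponds to $\tau=2\sin(\pi/n)$.

For a tangent line $\ell$, let $p$ be the point of tangency, $v$ a unit direction, and $w=p\times v$. The matrix $F$
with columns $v,w,p$ lies in $\SO(3)$. For two tangent lines $\ell,\ell'$ put
\[
A=v\cdot v',\qquad B=w\cdot w',\qquad C=p\cdot p'.
\]
These are the diagonal entries of $g=F^{-1}F'$. We have $(p-p')\cdot(v\times v')=v\cdot w'+w\cdot v'$, and therefore
\begin{equation}\label{eq:dist}
\dist(\ell,\ell')\sqrt{1-A^2}=|v\cdot w'+w\cdot v'|=|g_{12}+g_{21}|.
\end{equation}
For parallel lines both sides vanish. Write $g=R_z(\alpha)R_y(\beta)R_z(\gamma)$ in Euler angles. Multiplying out
gives $C=\cos\beta$ and
\begin{equation}\label{eq:euler}
A+B=(1+C)\cos(\alpha+\gamma),\quad B-A=(1-C)\cos(\alpha-\gamma),\quad g_{12}+g_{21}=-(1-C)\sin(\alpha-\gamma).
\end{equation}

\begin{lemma}\label{lem:four}
Let $0<t<4$ and $\dist(\ell,\ell')^2\ge t$. Then $C\le1-t/2$, and the following three numbers are nonnegative:
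\begin{align*}
Z&=(1+C)^2-(A+B)^2,\\
Q&=(1-C)^2-(A-B)^2-t(1-A^2),\\
Y&=(4-t)(A^2-B^2)+(1+C)\bigl(4-3t-(4+t)C\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The bound on $C$ says that $|p-p'|^2\ge t$. By \eqref{eq:dist} and \eqref{eq:euler},
\begin{equation}\label{eq:ZQ}
Z=(1+C)^2\sin^2(\alpha+\gamma),\qquad Q=\bigl(\dist(\ell,\ell')^2-t\bigr)(1-A^2).
\end{equation}
So $Z,Q\ge0$. Put $k=\sqrt t/2<1$ and $\sigma=1-2k^2$. Expanding shows that
\begin{equation}\label{eq:pyth}
(\sigma-C)^2=(B-\sigma A)^2+k^2Z+(1-k^2)Q.
\end{equation}
Also $(1+C)^2=(A+B)^2+Z$. Since $\sigma-C$ and $1+C$ are nonnegative, the Cauchy--Schwarz inequality gives
\[
(\sigma-C)(1+C)\ge(B-\sigma A)(A+B)+kZ\ge(B-\sigma A)(A+B)+k^2Z.
\]
The left side minus the right side is $Y/4$.
\end{proof}

Up to coordinates, $Q$ is one of the two polynomials used in \cite{MR,MRS}. For $t=2$, identity \eqref{eq:pyth} is
\cite[Lemma~3.1]{MRS}.

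\section{Proof of the Ogievetsky--Shlosman conjecture}\label{sec:OS}

In this section $t=2$.

\begin{proposition}\label{prop:four}
A $\sqrt2$-separated set has at most four lines. If it has four, then $\sum p_i=0$,
$\sum p_ip_i^\top=\sum w_iw_i^\top$, and $Z=Q=0$ for every two of its lines.
\end{proposition}

\begin{proof}
Put $T=pp^\top-ww^\top$. The last two rows of $g$ are unit vectors and $g_{21}^2+g_{31}^2=1-A^2$. Hence
$B^2+C^2+g_{23}^2+g_{32}^2=1+A^2$, and the entrywise inner product of $T$ and $T'$ is
\[
\langle T,T'\rangle=B^2+C^2-g_{23}^2-g_{32}^2=2B^2+2C^2-A^2-1.
\]
Adding the three polynomials of Lemma~\ref{lem:four}, we find
\[
-\tfrac12(Y+Z+Q)=2B^2+2C^2-A^2+4C+1=\langle T,T'\rangle+4\,p\cdot p'+2.
\]
For a line paired with itself this equals $8$. Summing over all ordered pairs of $N$ lines gives
\[
8N-2N^2=\Bigl\|\sum_iT_i\Bigr\|^2+4\Bigl|\sum_ip_i\Bigr|^2+\frac12\sum_{i\ne j}(Y_{ij}+Z_{ij}+Q_{ij}).
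\]
Every term on the right is nonnegative. So $N\le4$, and all the terms vanish if $N=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OS}]
Suppose that four tangent lines have mutual distances greater than $\sqrt2$. By Proposition~\ref{prop:four}, $Q=0$ for
every pair. By \eqref{eq:ZQ}, the lines are parallel. Their points of tangency then lie on one great circle, with
mutual angles greater than $\pi/2$. This is impossible.
\end{proof}

The same proposition describes the extremal configurations, first determined in \cite[Theorem~3.4]{MRS}.

\begin{theorem}\label{thm:four}
Four distinct tangent lines are $\sqrt2$-separated if and only if, in suitable coordinates, they form a parallel pair in the
plane $z=1/\sqrt2$ and a parallel pair in the plane $z=-1/\sqrt2$.
\end{theorem}

\begin{proof}
Such lines are clearly $\sqrt2$-separated. For the converse we use Proposition~\ref{prop:four}.

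Suppose that two points of tangency are antipodal, say $p_2=-p_1$. Then $p_4=-p_3$, and $C\le0$ forces $p_1\perp p_3$.
So the $p_i$ form a square. Since $\sum w_iw_i^\top=\sum p_ip_i^\top$, every $w_i$ lies in the plane of the square.
All four lines are therefore perpendicular to that plane. This is the ring, which has the stated form.

Suppose now that no two are antipodal. Then $Z=0$ gives $\sin(\alpha+\gamma)=0$ for each pair. Reversing $v'$ adds
$\pi$ to $\gamma$, so we may assume $\alpha+\gamma=\pi$. Then $g$ is conjugate to $R_y(\beta)R_z(\pi)$, which is an
involution. Hence the half-turn about $p+p'$ carries $\ell$ to $\ell'$. From $\sum p_i=0$ we get
$p_2\cdot p_3=p_1\cdot p_4$, and so $(p_1+p_2)\cdot(p_1+p_3)=p_1\cdot\sum p_i=0$. By symmetry the three vectors
$p_1+p_j$, $j=2,3,4$, are mutually orthogonal. Take them as coordinate axes. Then $p_1=(x,y,z)$ with $xyz\ne0$, and the other
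lines are the images of $\ell_1$ under the half-turns about the axes.

Now $\sum p_ip_i^\top=4\diag(x^2,y^2,z^2)$, and the analogous formula holds for the $w_i$. Hence
$w_1=(\pm x,\pm y,\pm z)$. Since $w_1\perp p_1$, we may relabel the axes and reverse $v_1$ so that $w_1=(x,y,-z)$. Then
$z^2=x^2+y^2=1/2$. The direction $v_1$ is orthogonal to $p_1-w_1=(0,0,2z)$, so $\ell_1$ is horizontal. Its four images
have the stated form.
\end{proof}

\section{Three bundles for large $n$}\label{sec:bundles}

We will repeatedly use the following observation. If a unit vector $u$ is orthogonal to two lines, then the function
$X\mapsto u\cdot X$ is constant on each of them, and their distance is at least the difference of the two constants.

\begin{lemma}\label{lem:bundles}
Let $\theta>0$, and let $m_1,m_2,m_3$ be positive integers with $m_i\theta\le\pi/2$. Put $\varphi_i=(m_i-1)\theta$. If
\[
\cos\varphi_j-\sin\varphi_i\ge2\sin\theta\qquad\text{whenever }i\ne j,
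\]
then there is a $2\sin\theta$-separated set of $2(m_1+m_2+m_3)$ lines.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ consist of the $2m_i$ points $\pm(\cos\varphi,\sin\varphi)$ with
$\varphi=-\varphi_i,-\varphi_i+2\theta,\dots,\varphi_i$. Their mutual distances are at least $2\sin\theta$. Take the lines
\begin{itemize}
\item parallel to the $z$-axis with $(x,y)\in\Gamma_1$,
\item parallel to the $x$-axis with $(y,z)\in\Gamma_2$,
\item parallel to the $y$-axis with $(z,x)\in\Gamma_3$.
\end{itemize}
They are tangent to the unit sphere, and each bundle is $2\sin\theta$-separated. The coordinate $y$ is constant on
each line of the first two bundles. It satisfies $|y|\le\sin\varphi_1$ on the first and $|y|\ge\cos\varphi_2$ on the
second. So these two bundles are at least $2\sin\theta$ apart. The other pairs of bundles are handled in the same way.
\end{proof}

\begin{proposition}\label{prop:large}
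If $n\ge10$, then $\cN(\omega_n)\ge6\lfloor(n-2)/4\rfloor$.
\end{proposition}

\begin{proof}
Take $\theta=\pi/n$ and $m_1=m_2=m_3=\lfloor(n-2)/4\rfloor$. The common value $\varphi$ of the $\varphi_i$ is at most
$\frac\pi4-\frac{3\theta}2$. With $c=\cos(\theta/2)>0.98$ we obtain
\[
\cos\varphi-\sin\varphi=\sqrt2\sin\Bigl(\frac\pi4-\varphi\Bigr)\ge\sqrt2\sin\frac{3\theta}2
=\sqrt2\Bigl(2c-\frac1{2c}\Bigr)\sin\theta>2\sin\theta .
\]
So Lemma~\ref{lem:bundles} applies.
\end{proof}

\section{The window: $n=9$, $12$, and $13$}\label{sec:window}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
Proposition~\ref{prop:large} gives $12$ lines for $n=10,11$ and $18$ lines for $n=14,15,16$. For $n\ge17$ it gives at
least $\frac32(n-5)\ge n+1$ lines. Three values remain.

\smallskip\noindent\emph{The case $n=13$.}
Apply Lemma~\ref{lem:bundles} with $\theta=\pi/13$ and $(m_1,m_2,m_3)=(3,2,2)$. The hypothesis holds because
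$2\sin\theta<0.48$, while $\cos\theta-\sin2\theta>0.50$ and $\cos2\theta-\sin\theta>0.64$. We get $14$ lines.

\smallskip\noindent\emph{The case $n=12$.}
Put $s=\sin15^\circ$ and $c=\cos15^\circ$. The required separation is $2s<0.52$. Let $d=(10,1,1)$ and
$u=(-1,10,0)/\sqrt{101}$, and let $u'$ be a unit vector orthogonal to both. Take
\begin{itemize}
\item[(a)] five lines parallel to the $z$-axis, with $(x,y)=(1,0)$, $(\frac{\sqrt3}2,\pm\frac12)$, $(-c,\pm s)$;
\item[(b)] four lines parallel to the $y$-axis, with $(x,z)=(\pm s,\pm c)$;
\item[(c)] two lines with direction $d$, through the points $cu\pm su'$;
\item[(d)] the images of the lines (c) under the half-turn about the $x$-axis.
\end{itemize}
Each group is $2s$-separated, and the half-turn preserves (a) and (b). So four pairs of groups need to be compared.
In each row below, $f$ is the inner product with the given unit vector, which is orthogonal to the lines of both groups.
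\[
\begin{array}{llll}
\text{groups}&\text{unit vector}&\text{on the first group}&\text{on the second group}\\ \hline
\text{(a), (b)}&(1,0,0)&|f|\ge\sqrt3/2>0.86&|f|=s<0.26\\
\text{(c), (a)}&u&f=c>0.96&f\le(5-\sqrt3/2)/\sqrt{101}<0.42\\
\text{(b), (c)}&(-1,0,10)/\sqrt{101}&|f|\ge(10c-s)/\sqrt{101}>0.93&|f|\le c/101+s<0.27\\
\text{(c), (d)}&(0,1,-1)/\sqrt2&f\ge10c/\sqrt{202}-s>0.42&f<-0.42
\end{array}
\]
Every gap exceeds $0.52$, so the $13$ lines are $2s$-separated.

\smallskip\noindent\emph{The case $n=9$.}
Orthogonal unit vectors $v,w$ determine the tangent line $v\times w+\R v$. Let $\ell_1,\ell_2,\ell_3$ be the lines for
which $v$ and $w$ are the normalizations of
\[
(-3,11,-2),\ (-5,-1,2);\qquad(-1,6,7),\ (7,-14,13);\qquad(-13,0,7),\ (7,0,13),
\]
respectively. Apply the group $\{I,h_1,h_2,h_3\}$, where $h_k$ is the half-turn about the $k$th coordinate axis.
Since $h_2\ell_3=\ell_3$, this produces $4+4+2$ lines. For $h=\diag(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ in the
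group, \eqref{eq:dist} gives
\[
\dist(\ell,h\ell')=\frac{|\sum\varepsilon_ks_k|}{\sqrt{1-(\sum\varepsilon_kr_k)^2}},
\qquad s_k=v_kw_k'+w_kv_k',\quad r_k=v_kv_k',
\]
where the subscripts now denote coordinates. The table lists all the distances, computed from the exact vectors and
rounded down. A dash means that the two lines coincide.
\begin{center}\small
\begin{tabular}{ccccccc}
\toprule
$\ell,\ell'$&$(s_1,s_2,s_3)$&$(r_1,r_2,r_3)$&$I$&$h_1$&$h_2$&$h_3$\\
\midrule
$\ell_1,\ell_1$&$(.4732,-.3470,-.1262)$&$(.0672,.9030,.0299)$&--&1.890&1.172&0.741\\
$\ell_2,\ell_2$&$(-.0742,-.8903,.9645)$&$(.0116,.4186,.5698)$&--&0.692&1.804&1.948\\
$\ell_3,\ell_3$&$(-.8349,0,.8349)$&$(.7752,0,.2248)$&--&2&--&2\\
$\ell_1,\ell_2$&$(.0093,-.7720,.1652)$&$(.0279,.6148,-.1304)$&0.695&0.692&1.358&1.463\\
$\ell_1,\ell_3$&$(.6809,0,.0210)$&$(.2282,0,-.0819)$&0.709&0.694&0.709&0.694\\
$\ell_2,\ell_3$&$(-.3540,0,.9675)$&$(.0949,0,.3579)$&0.688&1.369&0.688&1.369\\
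\bottomrule
\end{tabular}
\end{center}
All the distances exceed $2\sin(\pi/9)=0.6840\ldots$, so the ten lines are separated as required.
\end{proof}

\section{The two-point bound}\label{sec:two}

Call a function $K$ of a pair of tangent lines \emph{positive} if $\sum_{r,s}K(\ell_r,\ell_s)\ge0$ for every finite
family of tangent lines. Suppose that $G-a_0$ is positive for a constant $a_0>0$, that $G(\ell,\ell)=G_*$ for every
$\ell$, and that $G\le0$ on every pair of distinct lines of a set of $N\ge1$ lines. Then
\begin{equation}\label{eq:two}
a_0N^2\le\sum_{r,s}G(\ell_r,\ell_s)\le NG_*,\qquad\text{so}\qquad N\le G_*/a_0 .
\end{equation}

We need a short list of positive functions. Put
\[
M=B^2-A^2,\qquad U=\tfrac12(A+B)^2-\tfrac14(1+C)^2,\qquad V=\tfrac12(A-B)^2-\tfrac14(1-C)^2 .
\]
Let $P_j$ be the Legendre polynomial of degree $j$, evaluated at $C$. Define $M_j$, $E_j$, $\nu_j$ by
\[
\begin{array}{c|lll}
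j&M_j&E_j&\nu_j\\ \hline
2&M&U+V&3\\
3&CM&(3C-2)U+(3C+2)V&15\\
4&(7C^2-1)M&(7C^2-7C+1)U+(7C^2+7C+1)V&5/4
\end{array}
\]

\begin{lemma}\label{lem:pos}
Every $P_j$ is positive. If $j\in\{2,3,4\}$, $a,c>0$, and $b^2\le\nu_jac$, then $aP_j+bM_j+cE_j$ is positive.
\end{lemma}

\begin{proof}
We use Wigner's classical formulas \cite[Section~4.1]{E}. The irreducible unitary representation $D$ of $\SO(3)$ of
dimension $2j+1$ has an orthonormal basis $e_{-j},\dots,e_j$ in which
$D(g)_{mm'}=e^{-im\alpha}d_{mm'}e^{-im'\gamma}$. Here $d_{00}=P_j$, and for $j\ge2$,
\begin{gather*}
d_{\pm2,0}=d_{0,\pm2}=\sqrt{\tfrac{(j-2)!}{(j+2)!}}\,(1-C^2)P_j'',\\
d_{2,2}=d_{-2,-2}=\bigl(\tfrac{1+C}2\bigr)^2P^{(0,4)}_{j-2}(C),\qquad
d_{2,-2}=d_{-2,2}=\bigl(\tfrac{1-C}2\bigr)^2P^{(4,0)}_{j-2}(C).
\end{gather*}
For $j=2,3,4$, the Jacobi polynomials $P^{(0,4)}_{j-2}$ and $P^{(4,0)}_{j-2}$ are the coefficients of $U$ and $V$ in
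$E_j$, and $P_j''$ equals $3$, $15C$, and $\frac{15}2(7C^2-1)$, respectively.

For every vector $\xi$, the function $\langle\xi,D(g)\xi\rangle$ is positive, because
$\sum_{r,s}\langle\xi,D(F_r^{-1}F_s)\xi\rangle=\|\sum_rD(F_r)\xi\|^2$. Taking $\xi=e_0$ gives the first claim.
By \eqref{eq:euler},
\[
U=\bigl(\tfrac{1+C}2\bigr)^2\cos2(\alpha+\gamma),\quad V=\bigl(\tfrac{1-C}2\bigr)^2\cos2(\alpha-\gamma),\quad
2M=(1-C^2)(\cos2\alpha+\cos2\gamma).
\]
Hence, for $\xi=xe_0+y(e_2+e_{-2})/\sqrt2$ with real $x,y$,
\[
\langle\xi,D(g)\xi\rangle=x^2P_j+\sqrt{\nu_j}\,xy\,M_j+y^2E_j .
\]
Take $y=\sqrt c$ and $x=b/\sqrt{\nu_jc}$, and add the positive function $(a-x^2)P_j$.
\end{proof}

\section{No insertion for $3\le n\le6$: proof of Theorem~\ref{thm:no}}\label{sec:no}

The case $n=3$ follows from Theorem~\ref{thm:OS}, since $\omega_3>\omega_4$. The case $n=4$ is
Proposition~\ref{prop:four}. For $n=6$ we apply Lemma~\ref{lem:four} with $t=1$. For $n=5$ we apply it with $t=4/3$,
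which is allowed because $4\sin^2(\pi/5)=(5-\sqrt5)/2>4/3$. The two certificates are
\begin{align*}
G_6&=-16(2C+1)^2\,Y-4(8C+7)^2\,Q-4(8C+1)^2\,Z-45\,C^2(1+C)^2(1-2C)&&(t=1),\\
G_5&=-\tfrac34(2C+1)^2\,Y-9(C+1)^2\,Q-(3C+1)^2\,Z-C^2(1+C)^2(1-3C)&&(t=\tfrac43).
\end{align*}
By Lemma~\ref{lem:four}, each of the four terms is at most $0$ on a pair of lines at distance at least $\sqrt t$.

It remains to check positivity. In terms of $M$, $U$, and $V$,
\begin{align*}
Y&=(1+C)\bigl(4-3t-(4+t)C\bigr)-(4-t)M,\\
Q&=\tfrac12(1-C)^2-\tfrac t4(3-C^2)+\tfrac t2(U+V-M)-2V,\\
Z&=\tfrac12(1+C)^2-2U.
\end{align*}
Substituting, we obtain
\begin{align*}
G_6={}&90C^5+135C^4+208C^3+398C^2+272C+31\\
&+(320C^2+416C+146)M+(384C^2-96C-90)U+(384C^2+672C+294)V,\\[2pt]
G_5={}&3C^5+9C^4+15C^3+23C^2+18C+4\\
&+(14C^2+20C+8)M+(12C^2-4)U+(12C^2+24C+12)V.
\end{align*}
For a line paired with itself, $C=U=1$ and $M=V=0$. So $G_*=1332$ for $G_6$, and $G_*=80$ for $G_5$. Now use
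\[
C^2=\tfrac23P_2+\tfrac13,\quad C^3=\tfrac25P_3+\tfrac35P_1,\quad
C^4=\tfrac8{35}P_4+\tfrac47P_2+\tfrac15,\quad C^5=\tfrac8{63}P_5+\tfrac49P_3+\tfrac37P_1
\]
to regroup the terms:
\begin{align*}
G_6={}&\tfrac{572}3+\tfrac{15238}{35}P_1+\tfrac{80}7P_5
+\bigl(\tfrac{7192}{21}P_2+\tfrac{1342}7M_2+\tfrac{330}7E_2\bigr)\\
&+\bigl(\tfrac{616}5P_3+416M_3+96E_3\bigr)+\bigl(\tfrac{216}7P_4+\tfrac{320}7M_4+\tfrac{384}7E_4\bigr),\\[2pt]
G_5={}&\tfrac{202}{15}+\tfrac{198}7P_1+\tfrac8{21}P_5
+\bigl(\tfrac{430}{21}P_2+10M_2+\tfrac{16}7E_2\bigr)\\
&+\bigl(\tfrac{22}3P_3+20M_3+4E_3\bigr)+\bigl(\tfrac{72}{35}P_4+2M_4+\tfrac{12}7E_4\bigr).
\end{align*}
Each bracket satisfies the condition $b^2\le\nu_jac$ of Lemma~\ref{lem:pos}:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&j=2&j=3&j=4\\ \hline
G_6&\frac{1800964}{49}\le\frac{2373360}{49}&173056\le177408&\frac{102400}{49}\le\frac{103680}{49}\\
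G_5&100\le\frac{6880}{49}&400\le440&4\le\frac{216}{49}
\end{array}
\]
Hence $G_6-\frac{572}3$ and $G_5-\frac{202}{15}$ are positive. By \eqref{eq:two},
\[
\cN(\omega_6)\le\frac{3\cdot1332}{572}=\frac{999}{143}<7,\qquad
\cN(\omega_5)\le\frac{15\cdot80}{202}=\frac{600}{101}<6 .
\]
The rings give the matching lower bounds. \qed

\section{Open problems}

Insertion for $n=8$ is left open in \cite{MRS}, and nothing here decides it. For $n=7$, we did not find a
certificate of the form used in Section~\ref{sec:no}.

\begin{problem}
Prove $\cN(\omega_7)=7$ without a computer.
\end{problem}

Let $R_N$ be the largest radius with $\cN(R_N)\ge N$. The ring gives $\liminf NR_N\ge\pi$, and
Proposition~\ref{prop:large} improves this to $3\pi/2$. As noted in \cite{G}, the following question is open.

\begin{problem}
Is the sequence $NR_N$ bounded?
\end{problem}

\section*{On the use of AI}
This paper was written by Claude, an AI model. No program was run to find or to check the certificates and the
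configurations. All the data on which the proofs depend are printed above.

\end{document}
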